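# Self-similar solutions of the Kardar-Parisi-Zhang equation with general noise terms: threshold, stability and growth in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kardar-Parisi-Zhang equation with a scale-invariant noise term $t^{-1}l(x/\sqrt t)$ is studied in any dimension and for any quadratic nonlinearity. Earlier work expressed the self-similar profiles by special functions for six one-dimensional choices of $l$. Here $l$ is any Lipschitz function, subject in higher dimensions to one condition at infinity. If the nonlinearity is not definite, an attracting profile exists for noise of every strength. If it is definite, there is a sharp threshold. Below it the profile exists and attracts. At the threshold the height grows like $(2\nu/\lambda_{\min})\ln\ln t$. Above it no regular profile exists, and a paraboloidal mound rises like $\ln t$. The same classification holds for non-quadratic growth laws.

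## 1 Introduction

The growth of crystal facets and other rough interfaces is commonly described by the Kardar-Parisi-Zhang (KPZ) equation [1, 2]

$$
u_t=\nu\Delta u+\sum_{i=1}^d\frac{\lambda_i}{2}(\partial_iu)^2+\eta(x,t),\qquad x\in\mathbb R^d. \tag{1}
$$

Here $u$ is the height, $\nu>0$ is the surface tension and $\eta$ is the noise. The lateral growth coefficients $\lambda_i$ are equal in the original model. On vicinal surfaces they may differ, even in sign [3], and then the Hopf-Cole transformation no longer linearizes (1).

Barna, Bognár, Guedda, Hriczó and Mátyás [4] took $d=1$ and a prescribed noise term $\eta=t^{-1}l(x/\sqrt t)$. For six functions $l$, called brown, pink, white, blue, Gaussian and Lorentzian noise, they obtained self-similar profiles in terms of special functions, often for particular parameter values. Many of these profiles have cusps or are defined only on separate intervals. Related explicit solutions appear in [5, 6]. These formulas do not tell us when a regular profile exists for a general $l$, whether other solutions approach it, or what the surface does when there is none.

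Self-similar and asymptotic behaviour of the unforced equation with a power nonlinearity was studied in [7, 8]. Growth versus boundedness under forcing is the subject of [9]. Random noise of time-dependent strength was considered in [10].

The closest mathematical work concerns ergodic Bellman equations. For a positive definite nonlinearity, Kaise and Sheu [11] identified the critical ergodic constant and its distinguished solution. Fujita, Ishii and Loreti [12] treated equations with Ornstein-Uhlenbeck drift. Our Lemma 4 is a case of this theory, and we include a proof to fix its constants. Large-time convergence to the ergodic solution was proved in [13, 14] for data dominated by a suitable Lyapunov function. For the data considered here, that conclusion fails at and below the threshold.

In this paper we answer the three questions above in every dimension and for all signs of the $\lambda_i$. To our knowledge, the absence of a threshold for non-definite nonlinearities, the uniform description of the mound, the critical growth law and their independence of higher-order terms are new. As in [4], the noise is a given function and not space-time white noise.

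## 2 Theory

We rescale $x$ so that $\nu=1$, and write

$$
q_i=\frac{\lambda_i}{2\nu},\qquad q_1\le\dots\le q_d,\qquad Q=\operatorname{diag}(q_i),\qquad Q[p]=p\cdot Qp .
$$

The self-similar Ansatz for (1) is $u=f(x/\sqrt t)$, with $\eta=t^{-1}l(x/\sqrt t)$. Throughout, $l$ is Lipschitz with constant $L$. In the variables $y=x/\sqrt t$ and $\tau=\ln t$, the function $v(y,\tau)=u(x,t)$ solves

$$
v_\tau=N[v]:=\Delta v+\tfrac12y\cdot\nabla v+Q[\nabla v]+l(y),\qquad v(\cdot,0)=v_0 . \tag{2}
$$

A *profile* is a function $f\in C^2(\mathbb R^d)$ with $N[f]=0$. A *far field* is a function $m\in C^2(\mathbb R^d)$ with bounded gradient such that, for some $A,\delta>0$,

$$
|N[m]|\le A\rho,\qquad \rho(y)=(1+|y|^2)^{-\delta}. \tag{3}
$$

Far fields prescribe the surface at infinity. They exist in the following two situations.

* **Any dimension, $l=c+k\cdot y+O(|y|^{-\epsilon})$ with $\epsilon>0$.** For any $h\in C^2(S^{d-1})$, substitution shows that we may take
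$$m=h(y/|y|)-2k\cdot y-2(c+4Q[k])\ln|y|\qquad(|y|\ge1).$$
In particular, $m=0$ is a far field for decaying noise.
* **One dimension, any Lipschitz $l$.** Solve $p'=-\frac12yp-q_1p^2-l$ for $y\ge R$ with $p(R)=0$. For large $R$, the right side points strictly inward at $p=\pm(2L+1)$, so $p$ stays bounded. Do the same for $y\le-R$, integrate, and join the two pieces in $C^2$. Then $N[m]$ has compact support.

For $q_1>0$ define

$$
P(y)=\sum_i\frac{y_i^2}{4q_i},\qquad \gamma=\min\{\sigma:\ N[g]\le\sigma\text{ for some }g\in C^2(\mathbb R^d)\}. \tag{4}
$$

Lemma 4 shows that the minimum is attained by a unique $\phi$ with $\phi(0)=0$. This function satisfies $N[\phi]=\gamma$ and $\phi=-P+O(|y|)$.

**Theorem 1.** *Let $m$ be a far field. Let $v_0$ be Lipschitz, with $v_0-m$ bounded.*

**(a)** *Suppose that $q_1\le0\le q_d$, or that $q_1>0$ and $\gamma<0$. Then there is exactly one profile $f$ with $f-m\to0$ at infinity, and $v-m$ is bounded for all time. If $v_0-m\to0$ at infinity, then $\|v(\cdot,\tau)-f\|_\infty\to0$. If $v_0-m=O(\rho)$, this norm is $O(t^{-\kappa})$ for some $\kappa>0$.*

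**(b)** *Suppose that $q_1>0$ and $\gamma=0$. Then the only profiles are $\phi+\mathrm{const}$. As $\tau\to\infty$, uniformly in $y$,*

$$
v=\max\Big\{m,\ \phi+\frac{\ln\tau}{q_1}\Big\}+O\big(\sqrt{\ln\tau}\big).
$$

*The error is $O(1)$ if $q_1=q_d$.*

**(c)** *Suppose that $q_1>0$ and $\gamma>0$. Then there is no profile, whatever its growth at infinity. Uniformly in $y$ and $\tau\ge1$,*

$$
v=\max\{m,\ \phi+\gamma\tau\}+O(1).
$$

*Moreover, $v-\gamma\tau-\phi$ converges locally uniformly to a constant.*

The remaining case $q_d<0$ follows by changing the signs of $u$, $Q$ and $l$. For flat data and decaying noise, (c) describes a mound of height $\gamma\ln t$ with semi-axes asymptotic to $\sqrt{2\lambda_i\gamma\,t\ln t}$ in the original units.

The proofs rest on comparison. A *solution* is continuous up to the initial time, classical afterwards, and has a bounded gradient on bounded time intervals. We use the following maximum principle on $\mathbb R^d$ or on a slab. Suppose that

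$$
z_\tau\le\Delta z+b\cdot\nabla z,\qquad |b|\le C(1+|y|),\qquad z\le C(1+|y|^2).
$$

Then $z$ is bounded above by its supremum on the parabolic boundary. To see this, subtract $\varepsilon e^{\Lambda\tau}(1+|y|^2)^2$ with $\Lambda$ large.

Since $Q[p]-Q[p']=(p+p')\cdot Q(p-p')$, comparison holds for sub- and supersolutions of (2) whose gradients grow at most linearly. In particular, the flow is a contraction in the supremum norm.

The first lemma uses the two-point method of Kruzhkov and of Andrews and Clutterbuck [15].

**Lemma 1.** *Let $H$ be locally Lipschitz, and let $u$ solve*

$$
u_t=\Delta u+H(\nabla u)+t^{-1}l(x/\sqrt t). \tag{5}
$$

*If $|u(x,s)-u(x',s)|\le k|x-x'|+M$ for all $x,x'$, then for $t>s$*

$$
\|\nabla u(\cdot,t)\|_\infty\le k+\frac{2L}{\sqrt s}+\frac{M}{2\sqrt{\pi(t-s)}} .
$$

*Proof.* The function

$$
\Omega(r,t)=\big(k+2L(s^{-1/2}-t^{-1/2})\big)r+M\operatorname{erf}\frac{r}{4\sqrt{t-s}}
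$$

satisfies $\Omega_t=4\Omega_{rr}+Lt^{-3/2}r$. Set $\Omega(0,s)=0$ and $\Omega(r,s)=kr+M$ for $r>0$. On a bounded time interval consider

$$
\Theta=u(x,t)-u(x',t)-\Omega(|x-x'|,t)-\varepsilon'(2+|x|^2+|x'|^2),\qquad \varepsilon'=\varepsilon e^{\Lambda t}.
$$

This function is upper semicontinuous and tends to $-\infty$ at spatial infinity. At a positive maximum we would have $x\ne x'$, $t>s$ and $\nabla u(x)-\nabla u(x')=2\varepsilon'(x+x')$.

Move the two points in opposite directions along $x-x'$, and in parallel in the other directions. This gives $\Delta u(x)-\Delta u(x')\le4\Omega_{rr}+4d\varepsilon'$. Let $C_H$ be a Lipschitz constant of $H$ on the range of $\nabla u$. Then

$$
0\le\Theta_t\le\varepsilon'\big(4d+2C_H|x+x'|-\Lambda(2+|x|^2+|x'|^2)\big),
$$

which is impossible for $\Lambda>2d+C_H$. Hence $\Theta\le0$. Let $\varepsilon\to0$ and then $x'\to x$. ∎

With $M=0$ the bound does not depend on $H$. We may therefore cut off $H$ for large gradients, and Duhamel iteration gives a global solution for every Lipschitz datum. Lemma 1 also bounds $\nabla v$ for $\tau\le1$. Applied with $s=t/e$, it gives

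$$
\|\nabla v(\cdot,\tau)\|_\infty\le C\big(1+\|v(\cdot,\tau-1)-m\|_\infty\big),\qquad\tau\ge1. \tag{6}
$$

The second lemma provides a barrier.

**Lemma 2.** *For each $K\ge0$ there is a decreasing function $\Psi=\Psi_K$ on $[0,\infty)$, comparable to $\rho$, with $\Psi'$ bounded and $\Psi'^2=o(\rho)$ at infinity, which has the following property. If $z=\Psi(|y|)$ or $z=\Psi(|y_i|)$, then $z\in C^2$ and*

$$
\Delta z+(\tfrac12y+\xi)\cdot\nabla z\le-\rho(y)\qquad\text{whenever }|\xi|\le K. \tag{7}
$$

*Proof.* Put $B(r)=r^2/4-Kr$ and

$$
\Psi(r)=\int_r^\infty e^{-B(s)}\int_0^se^{B(\sigma)}\rho(\sigma)\,d\sigma\,ds .
$$

L'Hôpital's rule gives $-\Psi'(r)\sim2r^{-1-2\delta}$, which proves the size statements. Also $\Psi'(0)=0$, $\Psi'\le0$ and $\Psi''+(r/2-K)\Psi'=-\rho$. For $\Psi(|y|)$, the extra term $(d-1)\Psi'/r$ is nonpositive. For $\Psi(|y_i|)$, use $\rho(y_i)\ge\rho(y)$. ∎

## 3 Results without noise term

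Without noise, the maximum principle keeps bounded data bounded. This alone forces convergence to a profile. The argument does not use $l=0$, so we give it in general.

**Lemma 3.** *Let $\bar v$ be the solution with datum $m$. If $\bar v-m$ is bounded for all time, then the conclusions of Theorem 1(a) hold.*

*Proof.* By contraction, $v-m$ is also bounded. By (6), the gradients of $v$ and $\bar v$ are bounded uniformly in time. Differences of these solutions and their time shifts therefore satisfy

$$
z_\tau=\Delta z+(\tfrac12y+\xi)\cdot\nabla z,\qquad|\xi|\le K, \tag{8}
$$

for one constant $K$. The function $\bar v-m$ satisfies the same type of equation with the source $N[m]$.

Let $\Psi=\Psi_K(|y|)$. By (3) and (7), $|\bar v-m|\le A\Psi$ for all time. With $\kappa=\inf\rho/\Psi>0$, the function $e^{-\kappa\tau}\Psi$ is a supersolution of (8). Hence

$$
|\bar v(\cdot,\tau+s)-\bar v(\cdot,\tau)|\le Ae^{-\kappa\tau}\Psi\qquad(s\ge0).
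$$

Thus $\bar v$ converges uniformly to a Lipschitz function $f$ with $|f-m|\le A\Psi$. By contraction, the solution starting from $f$ is stationary, so $f$ is a profile.

The difference of two profiles solves a linear elliptic equation with locally bounded coefficients and no zero-order term. If it vanishes at infinity, it is zero. This proves uniqueness.

Finally, suppose that $v_0-m\to0$ at infinity. For each $\varepsilon>0$ we have $|v_0-f|\le\varepsilon+C_\varepsilon\Psi$, and therefore

$$
|v-f|\le\varepsilon+C_\varepsilon e^{-\kappa\tau}\Psi .
$$

If $v_0-m=O(\rho)$, we may take $\varepsilon=0$. ∎

For $l=0$ and any $Q$, each $h\in C^2(S^{d-1})$ is thus the limit at infinity of exactly one profile, and this profile is attracting. For $d=1$ and $q_1\ne0$, these are the solutions $q_1^{-1}\ln(c_1\operatorname{erf}(y/2)+c_2)$ of [4] with $c_2>|c_1|$.

## 4 Results with various noise terms

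We shall use the identity

$$
N[m+z]=N[m]+\Delta z+(\tfrac12y+2Q\nabla m)\cdot\nabla z+Q[\nabla z]. \tag{9}
$$

From now on, $\Psi=\Psi_K$ with $K=\|2Q\nabla m\|_\infty$, unless stated otherwise.

### 4.1 Non-definite nonlinearity

Let $q_1\le0\le q_d$. By (3), (7) and (9),

$$
N[m+A\Psi(|y_1|)]\le q_1A^2\Psi'^2\le0,\qquad N[m-A\Psi(|y_d|)]\ge q_dA^2\Psi'^2\ge0 .
$$

Comparison gives $|\bar v-m|\le A\Psi(0)$, and Lemma 3 proves Theorem 1(a) in this case. No smallness of $l$ is needed. A single direction with $\lambda_i\le0$ prevents unlimited upward growth.

### 4.2 The growth rate for a definite nonlinearity

In Sections 4.2–4.5 we assume $q_1>0$. Put

$$
\gamma_0=\Delta P=\sum_i\frac{1}{2q_i}=\sum_i\frac{\nu}{\lambda_i},
$$

and let $G$ be the probability measure with density proportional to $e^{-|y|^2/4}$. Direct calculation gives

$$
N[\psi-P]=\Delta\psi-\tfrac12y\cdot\nabla\psi+Q[\nabla\psi]+l-\gamma_0 . \tag{10}
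$$

The drift now points inward, which is the setting of [12].

**Lemma 4.** *There are $\gamma\in\mathbb R$ and $\phi=\psi-P\in C^2$ with $\psi(0)=0$, $|\nabla\psi|\le2L$ and $N[\phi]=\gamma$. Every $g\in C^2(\mathbb R^d)$ with $N[g]\le\gamma$ equals $\phi+\mathrm{const}$. Consequently, $\gamma$ is given by (4). It is convex and nondecreasing in $l$, it satisfies $\gamma(l+c)=\gamma(l)+c$, and*

$$
\int l\,dG\le\gamma+\gamma_0\le\sup l . \tag{11}
$$

*Proof.* Let $l_\varepsilon$ be $l$ truncated at $\pm1/\varepsilon$. Let $\tilde Q$ be smooth, compactly supported and equal to $Q[\cdot]$ on $|p|\le2L$. Consider

$$
\varepsilon\psi=\Delta\psi-\tfrac12y\cdot\nabla\psi+\tilde Q(\nabla\psi)+l_\varepsilon . \tag{12}
$$

Solutions on balls with zero boundary values exist by Schauder's theorem, and they satisfy $|\psi|\le\varepsilon^{-2}$. Interior estimates give a bounded $C^2$ solution $\psi_\varepsilon$ on $\mathbb R^d$.

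Suppose that $\psi_\varepsilon(y)-\psi_\varepsilon(y')-2L|y-y'|$ is positive somewhere. Subtract $\zeta(\sqrt{1+|y|^2}+\sqrt{1+|y'|^2})$. For small $\zeta$, the result has a maximum with $y\ne y'$, of size at least some $c>0$ independent of $\zeta$.

At this maximum, the two gradients differ by at most $2\zeta$, and $\Delta\psi_\varepsilon(y)-\Delta\psi_\varepsilon(y')\le2d\zeta$. The drift terms contribute at most $-L|y-y'|$, which absorbs $l_\varepsilon(y)-l_\varepsilon(y')$. Subtracting the two equations gives $\varepsilon c\le C\zeta$, a contradiction as $\zeta\to0$. Thus $|\nabla\psi_\varepsilon|\le2L$, and the cut-off in $\tilde Q$ is inactive.

Integration of (12) against $G$ gives

$$
\varepsilon\int\psi_\varepsilon\,dG=\int\big(Q[\nabla\psi_\varepsilon]+l_\varepsilon\big)\,dG .
$$

Hence $\varepsilon\psi_\varepsilon(0)$ is bounded. Along a subsequence it converges to a number $\gamma+\gamma_0$, and $\psi_\varepsilon-\psi_\varepsilon(0)\to\psi$ in $C^2_{\rm loc}$. By (10), $N[\psi-P]=\gamma$. The lower bound in (11) also follows.

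Next define

$$
\mathcal L=\Delta+b\cdot\nabla,\qquad b=-\tfrac12y+2Q\nabla\psi .
$$

Then

$$
N[\phi+w]=\gamma+\mathcal Lw+Q[\nabla w],\qquad |b+\tfrac12y|\le K_1:=4q_dL . \tag{13}
$$

If $N[g]\le\gamma$, the positive function $W=e^{q_1(g-\phi)}$ satisfies $\mathcal LW\le0$. Also $\mathcal L|y|^2\le0$ outside a large ball. Apply the minimum principle to $W+\varepsilon|y|^2$ outside that ball and let $\varepsilon\to0$. This shows that $W$ attains its global minimum in the closed ball. By the strong maximum principle, $W$ is constant.

Formula (4) follows. It implies monotonicity, the shift rule and, since $N$ is convex, convexity. Taking $g=-P$ in (4) gives the upper bound in (11). ∎

Lemma 4 proves the assertions about profiles in Theorem 1(b) and (c). Its uniqueness argument also shows that any solution of $N[\psi-P]=\mathrm{const}$ with bounded $\nabla\psi$ identifies $\gamma$.

### 4.3 A superposition estimate and weak noise

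The Hopf-Cole transformation allows solutions to be added when all $q_i$ are equal. Bracketing a general $Q$ between two exponential transformations is a standard device [11, 13]. Here it yields a superposition inequality, which we apply to the far field and the mound. Put

$$
E_q(\tau)=\int_0^\tau e^{q\gamma s}\,ds,\qquad V_q=\frac1q\ln\big(e^{qm}+E_q(\tau)\,e^{q\phi}\big).
$$

**Lemma 5.** *For all $y$ and all $\tau\ge0$,*

$$
V_{q_d}-C\le v\le V_{q_1}+C . \tag{14}
$$

*Proof.* Let $m^\pm=m\pm2A\Psi(|y|)$. By (7) and (9),

$$
N[m^-]\ge A\rho,\qquad N[m^+]\le-A\rho+4A^2q_d\Psi'^2 .
$$

In particular, $N[m^+]\le0$ outside a ball. For $g=m^\pm$ and $c,q>0$, set

$$
D=e^{qg}+cqE_qe^{q\phi},\qquad V=\frac{\ln D}{q},\qquad\theta=\frac{cqE_qe^{q\phi}}{D},\qquad p=\nabla(\phi-g).
$$

Then

$$
\begin{aligned}
\nabla V&=(1-\theta)\nabla g+\theta\nabla\phi,\\
\Delta V&=(1-\theta)\Delta g+\theta\Delta\phi+q\theta(1-\theta)|p|^2,\\
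Q[\nabla V]&=(1-\theta)Q[\nabla g]+\theta Q[\nabla\phi]-\theta(1-\theta)Q[p].
\end{aligned}
$$

Since $E_q'=1+q\gamma E_q$ and $N[\phi]=\gamma$, we obtain

$$
V_\tau-N[V]=\frac{ce^{q\phi}-e^{qg}N[g]}{D}+\theta(1-\theta)\big(Q[p]-q|p|^2\big). \tag{15}
$$

First take $q=q_1$ and $g=m^+$. The last term is nonnegative. The first is nonnegative for large $c$, because $N[m^+]$ is positive only on a bounded set. So $V$ is a supersolution.

Now take $q=q_d$ and $g=m^-$. The last term is nonpositive. The first is nonpositive for $c=\inf A\rho\,e^{q(m^--\phi)}$, which is positive because $m^--\phi$ grows quadratically. So $V$ is a subsolution.

In both cases $V(\cdot,0)=m^\pm$, the gradient of $V$ grows at most linearly, and $V-V_q$ is bounded. Comparison proves (14). ∎

If $\gamma<0$, then $E_q\le1/(q|\gamma|)$. Since $\phi-m$ is bounded above, (14) shows that $v-m$ is bounded. Lemma 3 completes the proof of Theorem 1(a).

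### 4.4 Strong noise

If $\gamma>0$, then $q^{-1}\ln E_q=\gamma\tau+O(1)$ for $\tau\ge1$. Thus (14) gives the uniform estimate in Theorem 1(c).

It remains to prove convergence of $w=v-\gamma\tau-\phi$. For $\tau\ge1$, this function is bounded below, and it is bounded above on each compact set. By (13),

$$
w_\tau=\mathcal Lw+Q[\nabla w]\ge\mathcal Lw .
$$

We use two classical facts.

1. Bounded solutions of uniformly parabolic equations with at most quadratic growth in the gradient satisfy interior Hölder estimates [16, Ch. V, §1]. Hence the functions $w(\cdot,\tau)$, $\tau\ge2$, are locally equicontinuous.
2. The diffusion $Y$ generated by $\mathcal L$ is nondegenerate, and $\mathcal L|y|^2\to-\infty$ at infinity. Hence, from every starting point, $Y_s$ converges in law to an invariant probability measure $\mu$ of full support [17, Ch. 4].

Itô's formula, localization and Fatou's lemma give $w(y,\tau+s)\ge\mathbb E_y\,w(Y_s,\tau)$. Letting $s\to\infty$, we find

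$$
\liminf_{\tau\to\infty}w(y,\tau)\ge c_*:=\sup_{\tau\ge1}\int w(\cdot,\tau)\,d\mu .
$$

In particular, $c_*$ is finite. Any locally uniform limit $w_\infty$ along times tending to infinity satisfies $w_\infty\ge c_*$. Fatou's lemma gives $\int w_\infty\,d\mu\le c_*$, so $w_\infty\equiv c_*$. This proves Theorem 1(c).

### 4.5 Critical noise

If $\gamma=0$, then $E_q=\tau$. Estimate (14) gives the upper bound in Theorem 1(b), and both bounds when $q_1=q_d$. For unequal $q_i$, the lower bound in (14) has too small a coefficient. We improve it by working in the $y_1$ direction.

By (14), $v\ge m-C$. Since $m-\psi$ is Lipschitz, $w=v-\phi$ satisfies

$$
w\ge P-C(1+|y|)\ge g(|y_1|),\qquad g(r)=\frac{r^2}{4q_1}-C_1(1+r). \tag{16}
$$

Thus $w\ge-C_2$ everywhere. For large $R$, we also have $w\ge g(R)$ wherever $|y_1|\ge R$.

In the slab $|y_1|\le R$, put $B_1(r)=r^2/4+K_1r$ and

$$
T(y)=\int_{|y_1|}^Re^{B_1(r)}\int_0^re^{-B_1(s)}\,ds\,dr,\qquad 0\le T\le T_*:=\sqrt\pi\,R\,e^{B_1(R)} .
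$$

As a function of $r=|y_1|$, it satisfies $T'\le0$ and $T''-B_1'T'=-1$. By (13), $\mathcal LT\le-1$. Therefore $e^{-\tau/(2T_*)}(1+T/T_*)$ is a supersolution of $z_\tau=\mathcal Lz$.

The function $g(R)-w$ is a subsolution of the same equation and is nonpositive on the sides of the slab. The maximum principle gives

$$
g(R)-w\le2\big(g(R)+C_2\big)e^{-\tau/(2T_*)}
$$

in the slab, and hence everywhere.

Given a large $\tau$, choose $R$ so that $R^2/4+(K_1+1)R=\ln\tau$. Then $\tau/T_*=e^R/(\sqrt\pi R)$, so the right side tends to zero. Also $g(R)=q_1^{-1}\ln\tau-O(\sqrt{\ln\tau})$. Together with $v\ge m-C$, this proves (b) and completes the proof of Theorem 1. ∎

The same barrier describes how the profile is lost as the threshold is approached.

**Corollary.** *Let $l=al_0$, where $l_0\ge0$ is Lipschitz, nonzero and $O(|y|^{-\epsilon})$. There is a number $a_c$ with*

$$
\frac{\gamma_0}{\sup l_0}\le a_c\le\frac{\gamma_0}{\int l_0\,dG} \tag{17}
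$$

*such that cases (a), (b) and (c) occur for $a<a_c$, $a=a_c$ and $a>a_c$, respectively. The profile $f_a$ that vanishes at infinity satisfies*

$$
f_a(0)\sim\frac1{q_1}\ln\frac1{a_c-a}\qquad(a\uparrow a_c).
$$

*Proof.* The function $\gamma(a)$ is convex and nondecreasing, with $\gamma(0)=-\gamma_0$. Together with (11), this gives the unique zero $a_c$ and (17). For $0<a<a_c$, Lemma 4 also gives

$$
\frac{\gamma_0}{a_c}(a_c-a)\le|\gamma(a)|\le(a_c-a)\sup l_0 .
$$

Take $m=v_0=0$. The constants in the upper bound of (14) and in (16) are uniform for these $a$. Letting $\tau\to\infty$ gives $f_a(0)\le q_1^{-1}\ln(1/|\gamma|)+C$ near $a_c$.

The function $w=f_a-\phi$ satisfies (16) and $\mathcal Lw\le|\gamma|$. Hence $g(R)-|\gamma|T-w$ is $\mathcal L$-subharmonic in the slab, nonpositive on its sides, and tends to $-\infty$ at infinity. It follows that $f_a(0)\ge g(R)-|\gamma|T_*$. Now choose $R^2/4+(K_1+1)R=\ln(1/|\gamma|)$, for which $|\gamma|T_*\to0$. ∎

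### 4.6 Non-quadratic growth laws

The quadratic term in (1) is the first term of an expansion. Growth along the normal, for example, gives a multiple of $\sqrt{1+|p|^2}-1$. The higher terms do not change the classification.

**Theorem 2.** *Let $H$ be locally Lipschitz, with $H(p)=Q[p]+O(|p|^3)$ as $p\to0$. Let $u$ solve (5), with data as in Theorem 1. Then the boundedness in (a) and all asymptotic statements in (b) and (c) hold, with the $\gamma$ and $\phi$ belonging to $Q$. If $\nabla m\to0$ and $v_0-m\to0$ at infinity, then in case (a) the solution converges uniformly to the same profile $f$.*

*Proof.* Now

$$
v_\tau=N[v]+r(\nabla v,\tau),\qquad r(p,\tau)=e^\tau H(e^{-\tau/2}p)-Q[p].
$$

Lemma 1 with $M=0$ bounds $\nabla u$ for all $t\ge1$. Hence $|r(p,\tau)|\le Ce^{-\tau/2}|p|^3$ for $p=\nabla v$, and also for $p=\nabla m$.

The functions $m\pm C(1+\tau)$ are therefore a super- and a subsolution. By (6), which holds for every $H$, we have $|\nabla v|\le C(1+\tau)$.

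Let $v^s$ be the solution of (2) for $\tau\ge s$ that equals $v$ at time $s$. Comparison gives

$$
\sup_{\tau\ge s}\|v-v^s\|_\infty\le C\int_s^\infty e^{-\tau/2}(1+\tau)^3\,d\tau=:\varepsilon_s,\qquad \varepsilon_s\to0\ \text{ as }s\to\infty. \tag{18}
$$

Taking $s=0$ transfers boundedness and both uniform expansions. In case (c), $v^s-\gamma\tau-\phi$ converges locally uniformly to a constant $c_s$. By (18), the $c_s$ converge, and their limit is the limit of $v-\gamma\tau-\phi$.

For the last assertion, fix $s$. On $[0,s]$, the function $v-m$ satisfies an equation of type (8) with the source $N[m]+r(\nabla m,\tau)$. This source tends uniformly to zero at spatial infinity. Lemma 2, with a suitable $K$, gives

$$
|v-m|\le\varepsilon(1+\tau)+C_\varepsilon\Psi_K\qquad\text{for each }\varepsilon>0 .
$$

Thus $v(\cdot,s)-m\to0$ at infinity. Theorem 1(a) gives $v^s\to f$, and (18) finishes the proof. ∎

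### 4.7 The six noise terms in one dimension

We return to the units of [4], with $\lambda>0$, $\omega=x/\sqrt t=\sqrt\nu\,y$ and $q=\lambda/(2\nu)$. Profiles correspond, through $Z=e^{qf}$, to positive solutions of

$$
Z''+\tfrac12yZ'+qlZ=0 . \tag{19}
$$

At a zero of $Z$, the height $f$ tends to $-\infty$. Solutions with Lipschitz data never develop such singularities.

**White and blue noise.** For $l=c+a\omega$, substitution gives

$$
\phi=2a\omega-\frac{\omega^2}{2\lambda},\qquad\gamma=c+2\lambda a^2-\frac\nu\lambda .
$$

A profile on the whole line therefore exists exactly when $c\le\nu/\lambda$ for white noise, and exactly when $2\lambda^2a^2\le\nu$ for blue noise.

**Gaussian noise.** For $l=ae^{-\omega^2/n}$, the Corollary applies for every width $n$. If $n=2\nu$, the variable $s=\int_0^ye^{-r^2/4}dr$ turns (19) into $Z_{ss}+qaZ=0$ on $(-\sqrt\pi,\sqrt\pi)$. Hence $a_c=\pi\nu/(2\lambda)$.

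**Lorentzian noise.** For $l=a/(1+\omega^2)$, (17) and Jensen's inequality give

$$
\frac\nu\lambda\le a_c<\frac{\nu(1+2\nu)}{\lambda}.
$$

The example $a=\nu=\frac12$, $\lambda=2$ of [4] lies above the threshold. No choice of integration constants makes its profile regular on the whole line. Every bounded Lipschitz initial surface instead develops the mound of Theorem 1(c).

**Brown noise.** This term and the next are singular, so Theorem 1 does not apply, and we discuss only profiles on $\omega>0$. For $l=a/\omega^2$, put $k=\lambda a/(2\nu^2)$. If $k>\frac14$, the indices of (19) at the origin are not real, so every solution has zeros accumulating there. If $k\le\frac14$, put $s=\frac12+\sqrt{\frac14-k}$. Then

$$
Z=y^se^{-y^2/4}M\big(\tfrac{s+1}2,\,s+\tfrac12,\,\tfrac{y^2}4\big),
$$

with Kummer's function $M$, is a positive solution. Thus the condition $2\lambda a\le\nu^2$, noticed in [4], is necessary and sufficient for a profile on the half-line.

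**Pink noise.** For $l=a/\omega$, put $k=\lambda a/(2\nu^{3/2})$. By the classical disconjugacy criterion [18, Ch. XI], (19) has a positive solution on the half-line exactly when

$$
k\le k_c:=\inf_{0\ne Z\in C_c^1(0,\infty)}\frac{\int Z'^2e^{y^2/4}\,dy}{\int y^{-1}Z^2e^{y^2/4}\,dy}.
$$

The function $y^{1/2}e^{-y^2/4}$ is a positive supersolution for $k\le\sqrt3/2$. Cut-offs of the trial function $ye^{-y^2/4}$ give the quotient $\sqrt\pi$ in the limit. Hence $\sqrt3/2\le k_c\le\sqrt\pi$.

## Conclusions

For Lipschitz noise terms that admit a far field, we have determined when the KPZ equation has a regular self-similar solution and how the surface behaves at large times. In one dimension this covers every Lipschitz noise term. A non-definite nonlinearity always has an attracting profile. For a positive definite one, the sign of $\gamma$ separates convergence, growth like $(2\nu/\lambda_{\min})\ln\ln t$, and growth like $\gamma\ln t$. Only the quadratic part of the growth law enters these conclusions.

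We do not claim that the error term in the anisotropic critical case is optimal. The dynamics under the two singular noise terms, and under space-time white noise, are not treated here.
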